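\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\cH{\mathcal{H}}

\title{On sharp bounds for pseudodifferential operators\\ in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Our purpose is to find the sharp form of the Calder\'on-Vaillancourt theorem of Amour, Jager and Nourrigat for Weyl operators on a Wiener space. That theorem concerns symbols having two derivatives in each variable, controlled by square summable weights $\varepsilon_j$, and admitting a stochastic extension. We remove the last hypothesis, which is shown not to follow from the others. For all $h>0$, we bound the norm by an explicit product $\prod\kappa(h\varepsilon_j^2)$. Near $0$ one has $\kappa(\tau)=1+\tau/2+o(\tau)$, and the coefficient $1/2$ is optimal. For $\tau\geq1$ one has $\kappa(\tau)=\frac{16}9\sqrt\tau$, which is within $15\%$ of the optimal factor.

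The remaining hypotheses cannot be dropped. Square summability is necessary, even if all derivatives are controlled. With one derivative in each variable, which is enough in every finite dimension, boundedness fails as soon as $\sum\varepsilon_j^{5/3}=\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Given $h>0$ and a bounded Borel function $F$ on $\R^{2n}$, the Weyl operator $Op_h(F)$ is defined, as a form on the Schwartz space, by
\begin{equation}\label{weyl}
\langle Op_h(F)f,g\rangle=\int_{\R^{2n}}F(Z)\,W_h(f,g)(Z)\,dZ,
\end{equation}
where the Wigner function is
$$
W_h(f,g)(x,\xi)=(2\pi h)^{-n}\int_{\R^n}e^{-\frac ih y\cdot\xi}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\,dy .
$$
By the theorem of Calder\'on and Vaillancourt \cite{CV}, it is bounded in $L^2(\R^n)$ when enough derivatives of $F$ are bounded. In a fixed dimension, much is known about the regularity which is needed (Cordes \cite{C}, Coifman-Meyer \cite{CM}, Hwang \cite{HW}, Boulkhemair \cite{BO}; see Liu \cite{LI} for symbols with compact spectrum). Amour, Jager and Nourrigat obtained a bound which is uniform in the dimension \cite{AJN1}, and then a theorem in infinite dimension \cite{AJN2}. We begin by describing the setting of \cite{AJN2}.

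\bigskip

Let $(i,H,B)$ be an infinite dimensional abstract Wiener space, with $B'\subset H\subset B$, and let $\mu_{B,t}$ be its Gaussian measure of variance $t$. Each $u\in H$ defines a Gaussian variable $\ell_u$ on $B$, of variance $t|u|^2$. If $E\subset H$ has a finite orthonormal basis $(u_k)$, put $\widetilde\pi_E=\sum\ell_{u_k}u_k$. When $E\subset B'$, this is a continuous linear map, written $P_E$. The same notations are used on $B^2$. A function $F$ on $H^2$ has the {\it stochastic extension} $\widetilde F$ for $\mu_{B^2,t}$ if $F\circ\widetilde\pi_{E_k}\to\widetilde F$ in probability for every increasing sequence $(E_k)$ of finite dimensional subspaces with dense union.

For a finite dimensional $E\subset B'$, let $\gamma_E:L^2(E,\mu_{E,h/2})\to L^2(E,dx)$ be the multiplication by the square root of the Gaussian density. The functions $\varphi\circ P_E$, where $E$ is arbitrary and $\gamma_E\varphi$ is a Schwartz function, form a dense subspace ${\cal D}$ of $L^2(B,\mu_{B,h/2})$. For $f=\varphi\circ P_E$ and $g=\psi\circ P_E$ in ${\cal D}$, take the density of $W_h(\gamma_E\varphi,\gamma_E\psi)\,dZ$ with respect to $\mu_{E^2,h/2}$ and compose it with $P_E$. The resulting function $H_h^{Gauss}(f,g)$ is integrable and independent of $E$. For a bounded Borel function $\widetilde F$ on $B^2$, the Weyl form is
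\begin{equation}\label{form}
Q_h^{Weyl}(\widetilde F)(f,g)=\int_{B^2}\widetilde F\ H_h^{Gauss}(f,g)\,d\mu_{B^2,h/2},\qquad f,g\in{\cal D}.
\end{equation}
If $\widetilde F=G\circ P_E$, this form is unitarily equivalent to that of $Op_h(G)\otimes I$, so its norm is $\|Op_h(G)\|$.

Fix a Hilbert basis $(e_j)_{j\in\Gamma}$ of $H$ contained in $B'$, and let $(x_j,\xi_j)$ be the corresponding coordinates on $H^2$. For a finite $\Lambda\subset\Gamma$, let $E(\Lambda)$ be the span of the $e_j$, $j\in\Lambda$, and put $F_\Lambda=F\circ P_{E(\Lambda)}$.

\begin{defi}\label{d1}
Let $1\leq m\leq\infty$, $M\geq0$, and let $\varepsilon=(\varepsilon_j)_{j\in\Gamma}$ be nonnegative. A function $F:H^2\to\C$ is in $S_m(M,\varepsilon)$ if, for all finitely supported multi-indices with $\alpha_j\leq m$ and $\beta_j\leq m$, the derivative $\partial_x^\alpha\partial_\xi^\beta F$ exists, is continuous and satisfies
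$$
|\partial_x^\alpha\partial_\xi^\beta F|\leq M\prod_j\varepsilon_j^{\alpha_j+\beta_j}.
$$
The same definition is used on $\R^{2n}$.
\end{defi}

Theorem 1.4 of \cite{AJN2} has two hypotheses:
\begin{description}
\item[(H1)] $F\in S_2(M,\varepsilon)$ and $\sum\varepsilon_j^2<\infty$;
\item[(H2)] $F$ has a stochastic extension $\widetilde F$ for $\mu_{B^2,h}$ and $\mu_{B^2,h/2}$.
\end{description}
It asserts that $Q_h^{Weyl}(\widetilde F)$ is bounded and that, for $h\leq1$, its norm is at most
\begin{equation}\label{old}
M\prod_{j\in\Gamma}(1+81\pi hS_\varepsilon\varepsilon_j^2),\qquad S_\varepsilon=\sup_j\max(1,\varepsilon_j^2).
\end{equation}
To our knowledge this estimate has not been improved. The coordinate free bound of Amour, Lascar and Nourrigat \cite{ALN} is derived from it and contains the same factors. Hypothesis (H2) is known to hold for summable weights, and for classes defined by a trace class quadratic form (\cite{AJN2}, Jager \cite{JA}).

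\bigskip

Put $\kappa(0)=1$ and
\begin{equation}\label{kappa}
\kappa(\tau)=
\begin{cases}
1+\dfrac\tau2+\dfrac{\tau^2}{18}\Big(5+3\log\dfrac1\tau\Big)&\text{if }0<\tau\leq1,\\[3mm]
\dfrac{16}9\sqrt\tau&\text{if }\tau\geq1 .
\end{cases}
\end{equation}
One has $\kappa(\tau)\leq1+\frac45\tau$ for all $\tau\geq0$. Here is our main result.

\begin{theo}\label{t1}
Let $F$ satisfy (H1) and let $h>0$. When the finite set $\Lambda$ increases to $\Gamma$, $F_\Lambda$ converges in $L^2(B^2,\mu_{B^2,h/2})$ to a function $\widetilde F$, which is the stochastic extension of $F$ if there is one. The form $Q_h^{Weyl}(\widetilde F)$ is that of a bounded operator $Op_h^{Weyl}(F)$ in $L^2(B,\mu_{B,h/2})$, and
\begin{equation}\label{main}
\|Op_h^{Weyl}(F)\|\leq M\prod_{j\in\Gamma}\kappa(h\varepsilon_j^2).
\end{equation}
\end{theo}

Proposition \ref{p7} will show that (H1) does not imply (H2), so that Theorem \ref{t1} applies to more symbols than the theorem of \cite{AJN2}.

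In order to discuss optimality, define on $\R^{2n}$
$$
C_m(\tau_1,\dots,\tau_n)=\sup\{\|Op_h(F)\|:\ F\in S_m(1,\varepsilon)\},\qquad\tau_j=h\varepsilon_j^2 .
$$
By scaling, this depends on the $\tau_j$ only. Tensor products of symbols show that
\begin{equation}\label{super}
C_m(\tau_1,\dots,\tau_n)\geq C_m(\tau_1,\dots,\tau_k)\,C_m(\tau_{k+1},\dots,\tau_n).
\end{equation}
Hence $C_m(\tau,\dots,\tau)^{1/n}$, with $n$ entries, has a limit $c_m(\tau)$. Any function which can replace $\kappa$ in (\ref{main}) is at least $c_2$.

\begin{theo}\label{t2}\
\begin{enumerate}
\item For all $\tau>0$,
$$
e^{-\tau/2}\,\frac{1+\sqrt{1+4\tau}}2\leq c_\infty(\tau)\leq c_2(\tau)\leq\kappa(\tau),
\qquad c_2(\tau)\geq\frac{2\sqrt\pi}{3^{3/4}}\sqrt\tau .
$$
In particular $c_2(\tau)=1+\tau/2+o(\tau)$ as $\tau\to0$, and $\kappa(\tau)\leq1.15\,c_2(\tau)$ for $\tau\geq1$.
\item If $2\leq m\leq\infty$, $\tau_j\to0$ and $\sum\tau_j=\infty$, then, as $n\to\infty$,
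$$
\log C_m(\tau_1,\dots,\tau_n)\sim\frac12\sum_{j\leq n}\tau_j .
$$
\item If $\sum\varepsilon_j^2=\infty$ then, for each $h>0$, there is $F\in S_\infty(1,\varepsilon)$ satisfying (H2) such that $Q_h^{Weyl}(\widetilde F)$ is unbounded.
\end{enumerate}
\end{theo}

In finite dimension, one derivative in each variable suffices, and this fact motivated the classes $S_m$ in \cite{AJN2}. One would therefore like to replace $S_2$ by $S_1$ in (H1). This is impossible, even if (H2) is kept.

\begin{theo}\label{t3}
Let $h>0$.
\begin{enumerate}
\item If $\sum\varepsilon_j<\infty$ and $F\in S_1(M,\varepsilon)$, the conclusions of Theorem \ref{t1} hold with the bound $M\prod(1+2\sqrt h\,\varepsilon_j)^2$.
\item If $\sum\varepsilon_j^{5/3}=\infty$, there is $F\in S_1(1,\varepsilon)$ satisfying (H2) such that $Q_h^{Weyl}(\widetilde F)$ is unbounded.
\end{enumerate}
\end{theo}

We do not determine the exact value of $c_2(\tau)$ for a fixed $\tau$, nor the critical summability exponent for $m=1$, which lies in $[1,5/3]$.

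\bigskip

The idea of comparing the Weyl and anti-Wick quantizations one variable at a time, by means of the heat semigroup, is taken from \cite{AJN1,AJN2}. The new tool for the upper bounds is an exact identity for smoothed Wigner functions, proved in Section \ref{s2}. In Section \ref{s3}, the three theorems are reduced to three propositions in finite dimension. The first one contains the upper bounds (Section \ref{s4}). The second one is proved with random symbols (Section \ref{s5}) and the third one with a Bell inequality (Section \ref{s6}). Section \ref{s7} gives a symbol satisfying (H1) but not (H2).

\section{Heat operators and Wigner functions}\label{s2}

In finite dimension we take $h=1$ from now on and omit the index $h$. The weights are then $\varepsilon_j=\sqrt{\tau_j}$. For $s,t\in[0,\infty)^n$, set
$$
\cH_{s,t}=\exp\Big(\frac14\sum_{j\leq n}(s_j\partial_{x_j}^2+t_j\partial_{\xi_j}^2)\Big),\qquad \cH_s=\cH_{s,s}.
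$$
These operators are convolutions with symmetric probability measures. For $X=(x,\xi)$, let $\Psi_X(u)=\pi^{-n/4}e^{-|u-x|^2/2+iu\cdot\xi}$ be the coherent state. We use the following classical facts (see Folland \cite{F}).
\begin{enumerate}
\item One has $|W(f,g)|\leq\pi^{-n}\|f\|\|g\|$ and, for $f\in{\cal S}(\R^n)$, $\int W(f,f)=\|f\|^2$.
\item If all the $s_j$ are at least $1$, then $\cH_sW(f,f)\geq0$.
\item A bounded operator $A$ is determined by the function $X\mapsto\langle A\Psi_X,\Psi_X\rangle$.
\item Composing $F$ with a linear symplectic map does not change $\|Op(F)\|$.
\end{enumerate}

\subsection{A factorization identity}

The next identity is related to the interference formula of signal analysis, for which one may consult \cite{VC}.

\begin{prop}\label{p21}
Let $s\in(0,1]^n$, $s_j'=1/s_j$ and $r_j=(1-s_j^2)/(2s_j)$. For all $f$ and $g$ in $L^2(\R^n)$,
\begin{equation}\label{fact}
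\cH_r\big(|\cH_sW(f,g)|^2\big)=\frac1{s_1\cdots s_n}\,\big(\cH_{s'}W(f,f)\big)\big(\cH_{s'}W(g,g)\big).
\end{equation}
\end{prop}

{\it Proof.} At a given point, each side is a bounded Hermitian form in $f$ when $g$ is fixed, and in $g$ when $f$ is fixed. Using fact 3 twice, we may assume that $f=\Psi_X$ and $g=\Psi_Y$. Both sides are then products over $j$, so we may take $n=1$.

Let $k_v(Z)=(2\pi v)^{-1}e^{-|Z|^2/(2v)}$. The operator $\cH_s$ is the convolution with $k_{s/2}$. With $Z_0=(X+Y)/2$, the function $W(\Psi_X,\Psi_Y)$ equals $k_{1/2}(Z-Z_0)e^{i\omega\cdot Z}$ up to a constant of modulus $1$, where $|\omega|=|X-Y|$. A Gaussian integration gives
$$
|\cH_sW(\Psi_X,\Psi_Y)(Z)|=k_{(1+s)/2}(Z-Z_0)\exp\Big(-\frac{s|X-Y|^2}{4(1+s)}\Big).
$$
Put $v=(1+s)/(2s)$. The square of this function is $s^{-1}k_{(1+s)/4}(Z-Z_0)\,k_{2v}(X-Y)$. Since $(1+s)/4+r/2=v/2$, the left side of (\ref{fact}) is
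$$
s^{-1}k_{v/2}(Z-Z_0)\,k_{2v}(X-Y)=s^{-1}k_v(Z-X)\,k_v(Z-Y).
$$
This is the right side, because $v=1/2+s'/2$. \hfill$\square$

\subsection{Weyl operators with smoothed symbols}

Set $w(u)=\max(1,u^{-1/4})$ for $u>0$.

\begin{prop}\label{p22}
If $G$ is a bounded Borel function on $\R^{2n}$ and $s,t\in(0,\infty)^n$, then
\begin{equation}\label{heat}
\|Op(\cH_{s,t}G)\|\leq\|G\|_\infty\prod_{j\leq n}w(s_jt_j).
\end{equation}
\end{prop}

{\it Proof.} The symplectic dilations $(x_j,\xi_j)\mapsto(\lambda_jx_j,\xi_j/\lambda_j)$ preserve the products $s_jt_j$ and reduce the problem to the case $s=t$. As the heat operators contract the supremum norm, we may also assume that $s_j\leq1$. Let $f$ and $g$ be Schwartz functions and $u=\cH_sW(f,g)$. By Jensen's inequality,
$$
\int|u|=\int\cH_r|u|\leq\int\big(\cH_r|u|^2\big)^{1/2}.
$$
The two factors on the right of (\ref{fact}) are nonnegative, with integrals $\|f\|^2$ and $\|g\|^2$. The Cauchy-Schwarz inequality gives $\int|u|\leq(s_1\cdots s_n)^{-1/2}\|f\|\|g\|$. It remains to note that $\langle Op(\cH_sG)f,g\rangle=\int Gu$. \hfill$\square$

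\bigskip

That $Op(\cH_sG)$ is bounded goes back to Berger and Coburn \cite{BC}. The usual trace norm argument gives the factor $1/s_j$ for each $s_j\leq1$, whereas (\ref{heat}) has its square root.

\section{Plan of the proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{s3}

The next three propositions are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\begin{prop}\label{p31}
For all nonnegative $\tau_1,\dots,\tau_n$,
$$
C_2(\tau_1,\dots,\tau_n)\leq\prod_j\kappa(\tau_j),\qquad C_1(\tau_1,\dots,\tau_n)\leq\prod_j(1+2\sqrt{\tau_j})^2 .
$$
\end{prop}

\begin{prop}\label{p32}
For all $\tau>0$,
$$
c_\infty(\tau)\geq e^{-\tau/2}\,\frac{1+\sqrt{1+4\tau}}2,\qquad c_2(\tau)\geq\frac{2\sqrt\pi}{3^{3/4}}\sqrt\tau .
$$
\end{prop}

\begin{prop}\label{p33}
There are $K>0$ and $\sigma>0$ such that, if $d$ is a large enough power of $4$,
$$
C_1(\underbrace{Kd^{-3/2},\dots,Kd^{-3/2}}_{2d})\geq1+\sigma d^{-1/4}.
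$$
\end{prop}

Let us deduce the theorems from them. The convergence of $F_\Lambda$ comes from the following variant of Lemma 6.2 in \cite{AJN2}.

\begin{lemm}\label{l34}
Let $F\in S_2(M,\varepsilon)$ and $t>0$. Let $\Lambda\subset\Lambda'$ be finite and $\Sigma=\sum_{j\in\Lambda'\setminus\Lambda}\varepsilon_j^2$. Then
$$
\|F_{\Lambda'}-F_\Lambda\|_{L^2(B^2,\mu_{B^2,t})}\leq M\big(\sqrt{2t\Sigma}+t\Sigma\big).
$$
\end{lemm}

{\it Proof.} Fix $X\in E(\Lambda)^2$ and put $G(Y)=F(X+Y)$, where $Y$ is a Gaussian vector of variance $t$ in $E(\Lambda'\setminus\Lambda)^2$. The Gaussian Poincar\'e inequality and the heat equation give, respectively,
$$
\E|G-\E G|^2\leq t\,\E|\nabla G|^2\leq2tM^2\Sigma,\qquad|\E G-G(0)|\leq\frac t2\|\Delta G\|_\infty\leq tM\Sigma .
$$
This bounds the $L^2$ norm of $G-G(0)$ uniformly in $X$. \hfill$\square$

\bigskip

{\it End of the proof of Theorem \ref{t1}.} By Lemma \ref{l34}, $(F_\Lambda)$ is a Cauchy net in $L^2(B^2,\mu_{B^2,h/2})$. If $F$ has a stochastic extension for this measure, it equals the limit $\widetilde F$, by definition. Since $|F_\Lambda|\leq M$ and $H_h^{Gauss}(f,g)$ is integrable, $Q_h^{Weyl}(F_\Lambda)(f,g)$ tends to $Q_h^{Weyl}(\widetilde F)(f,g)$ for $f,g\in{\cal D}$. By Proposition \ref{p31},
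$$
|Q_h^{Weyl}(F_\Lambda)(f,g)|\leq M\|f\|\|g\|\prod_{j\in\Lambda}\kappa(h\varepsilon_j^2).
$$
The infinite product converges, and (\ref{main}) follows. \hfill$\square$

\bigskip

Both unboundedness statements rely on the next lemma.

\begin{lemm}\label{l35}
Suppose that $C_m((h\varepsilon_j^2)_{j\in\Lambda})$ is unbounded as $\Lambda$ ranges over the finite subsets of $\Gamma$. Then there is $F\in S_m(1,\varepsilon)$ satisfying (H2) such that $Q_h^{Weyl}(\widetilde F)$ is unbounded.
\end{lemm}

{\it Proof.} Choose $G_k\in S_m(1,\varepsilon)$, depending only on the variables in a finite set $\Lambda_k$, with $\|Op_h(G_k)\|\geq k$. Being continuous and cylindrical, $G_k$ has the stochastic extension $\widetilde G_k=G_k\circ P_{E(\Lambda_k)}$ for every variance. For $\lambda\in\ell^1$, uniform convergence shows that $\sum\lambda_kG_k$ is in $S_m(\|\lambda\|_1,\varepsilon)$ and has the stochastic extension $\sum\lambda_k\widetilde G_k$. The linear forms
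$$
\lambda\mapsto Q_h^{Weyl}\Big(\sum\lambda_k\widetilde G_k\Big)(f,g),\qquad f,g\in{\cal D},\quad\|f\|=\|g\|=1,
$$
are continuous on $\ell^1$ and their norms are unbounded. By the Banach-Steinhaus theorem, they are unbounded at some $\lambda$ of norm $1$. \hfill$\square$

\bigskip

{\it End of the proof of Theorem \ref{t2}.} Point 1 follows from Propositions \ref{p31} and \ref{p32}. The function $C_m$ is symmetric, nondecreasing in each variable, and $C_m\geq C_\infty\geq1$. Moreover,
\begin{equation}\label{merge}
C_\infty(\tau_1,\tau_2,\tau_3,\dots,\tau_n)\geq C_\infty(\tau_1+\tau_2,\tau_3,\dots,\tau_n).
\end{equation}
Indeed, we may suppose that $\tau_1+\tau_2>0$. In a symbol admissible for the right side, replace the first pair of variables by $(\sqrt{\tau_1}X_1+\sqrt{\tau_2}X_2)/\sqrt{\tau_1+\tau_2}$, where $X_j=(x_j,\xi_j)$. The new symbol is admissible for the left side, and a rotation shows that the operator norm is unchanged.

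Assume that $\sum\tau_j=\infty$, and fix $\tau>0$ so small that $c_\infty(\tau)>1$. Cut the sequence $(\tau_j)$ into consecutive blocks, ending each block as soon as its sum reaches $\tau$. Let $k_n$ be the number of complete blocks among the first $n$ terms. Then $k_n\to\infty$ and, by (\ref{super}) and (\ref{merge}),
$$
\log C_\infty(\tau_1,\dots,\tau_n)\geq(1+o(1))\,k_n\log c_\infty(\tau).
$$
With Lemma \ref{l35}, this proves point 3. If $\tau_j\to0$, then $k_n\sim\tau^{-1}\sum_{j\leq n}\tau_j$. Since $\tau^{-1}\log c_\infty(\tau)\to1/2$ as $\tau\to0$, we get the lower estimate in point 2. The upper one follows from Proposition \ref{p31}. \hfill$\square$

\bigskip

{\it End of the proof of Theorem \ref{t3}.} For $F\in S_1(M,\varepsilon)$, the mean value inequality bounds the norm in Lemma \ref{l34} by $2M\sqrt t\sum_{\Lambda'\setminus\Lambda}\varepsilon_j$. Point 1 is then proved like Theorem \ref{t1}.

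For point 2 we may assume, by Theorem \ref{t2}, that $\sum\varepsilon_j^2<\infty$. For each power $d$ of $4$, let $n_d$ be the number of indices $j$ such that $Kd^{-3/2}\leq h\varepsilon_j^2<8Kd^{-3/2}$. The hypothesis gives $\sum_dn_dd^{-5/4}=\infty$. Since $\sum_dd^{-1/4}<\infty$, the product
$$
\prod_d(1+\sigma d^{-1/4})^{\lfloor n_d/(2d)\rfloor}
$$
diverges. By Proposition \ref{p33} and (\ref{super}), Lemma \ref{l35} applies with $m=1$. \hfill$\square$

\section{Proof of Proposition \ref{p31}}\label{s4}

Consider first one pair of variables, and put $A=\frac14\partial_x^2$, $A'=\frac14\partial_\xi^2$. We look for decompositions
\begin{equation}\label{dec}
I=\sum_{k,l\in\{0,1\}}\int\cH_{s,t}\,A^kA'^{\,l}\,d\nu_{kl}(s,t),
\end{equation}
valid pointwise on symbols of class $S_2$, where the $\nu_{kl}$ are finite signed measures on $(0,\infty)^2$. Given $\tau\geq0$, we call {\it cost} of (\ref{dec}) the number
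$$
\sum_{k,l}(\tau/4)^{k+l}\int w(st)\,d|\nu_{kl}|(s,t).
$$

\begin{lemm}\label{l41}
For each $\tau\geq0$ there is a decomposition of cost at most $\kappa(\tau)$.
\end{lemm}

{\it Proof.} For $r>0$ one has
\begin{equation}\label{duh}
I=\Big(e^{rA}-\int_0^re^{sA}A\,ds\Big)\Big(e^{rA'}-\int_0^re^{tA'}A'\,dt\Big).
\end{equation}
If $r\leq1$, the cost is $(r^{-1/4}+\frac\tau3r^{3/4})^2$. For $\tau\geq1$, the choice $r=1/\tau$ gives $\frac{16}9\sqrt\tau$. For $\tau=0$ we take $r=1$.

Let $0<\tau<1$ and $r=1$. In (\ref{duh}), the term without derivatives costs $1$ and the term containing $AA'$ costs $\tau^2/9$. In the two other terms, we make up for the short smoothing time in one variable by a longer one in the conjugate variable. With $b(s)=1/\max(s,\tau)$, write
$$
\int_0^1\cH_{s,1}A\,ds=\int_0^1\cH_{s,b(s)}A\,ds-\int_0^1\!\!\int_1^{b(s)}\cH_{s,t}AA'\,dt\,ds .
$$
We have $sb(s)\leq1$ and
$$
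\int_0^1(sb(s))^{-1/4}ds=1+\frac\tau3,\qquad\int_0^1\!\!\int_1^{b(s)}(st)^{-1/4}dt\,ds=\frac43\log\frac1\tau .
$$
The symmetric term is treated in the same way. The total cost is at most
$$
1+\frac{\tau^2}9+2\Big[\frac\tau4\Big(1+\frac\tau3\Big)+\frac{\tau^2}{12}\log\frac1\tau\Big]=\kappa(\tau).\eqno\square
$$

{\it End of the proof of Proposition \ref{p31}.} Let $F\in S_2(1,\varepsilon)$ on $\R^{2n}$, with $\varepsilon_j^2=\tau_j$. Apply to $F$, in each pair $(x_j,\xi_j)$, the decomposition associated with $\tau_j$. This writes $F$ as a sum of integrals of functions $\cH_{s,t}G_{k,l}$, where $k,l\in\{0,1\}^n$ and
$$
G_{k,l}=\prod_jA_j^{k_j}A_j'^{\,l_j}F,\qquad\|G_{k,l}\|_\infty\leq\prod_j(\tau_j/4)^{k_j+l_j}.
$$
We insert this in (\ref{weyl}) and use Fubini's theorem and (\ref{heat}). It follows that $\|Op(F)\|$ is at most the product of the costs, which is the first inequality.

For the second one, write in each of the $2n$ variables
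$$
I=e^A-\int_0^1e^{sA/2}R_s\,\partial_x\,ds,\qquad R_s=\tfrac14\partial_xe^{sA/2}.
$$
The operator $R_s$ is the convolution with a function of $L^1$ norm $(2\pi s)^{-1/2}$. All times are at most $1$, so that the weight in (\ref{heat}) is a product over the $2n$ variables. By the same argument, each of $x_j$ and $\xi_j$ contributes the factor
$$
1+\sqrt{\tau_j}\int_0^1(2/s)^{1/4}(2\pi s)^{-1/2}ds\leq1+2\sqrt{\tau_j}.\eqno\square
$$

\section{Proof of Proposition \ref{p32}}\label{s5}

We use random trigonometric polynomials whose coefficients are bilinear in the vectors on which the operator is tested. Bri\"et and Vidick \cite{BV} use a similar device for multiplayer games, and the estimate of the supremum is of the Salem-Zygmund type \cite{KA}. For $\omega\in\R^2$, let $U_\omega$ be the Weyl operator of $e^{i\omega\cdot X}$:
$$
U_\omega u(x)=e^{i\omega_1\omega_2/2}e^{i\omega_1x}u(x+\omega_2).
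$$

\begin{lemm}\label{l51}
Let $\Omega$ be a finite subset of a lattice $a\Z^2$, and let $(K_\omega)_{\omega\in\Omega}$ be $N\times N$ matrices, orthonormal for the Hilbert-Schmidt scalar product. Let $V:\C^N\to L^2(\R)$ have Hilbert-Schmidt norm $1$. Given numbers $b_\omega\geq0$, set
$$
v=\sum_{\omega\in\Omega}b_\omega\,{\rm Tr}(K_\omega^*V^*U_\omega V).
$$
\begin{enumerate}
\item If $\sum b_\omega^2\omega_1^{2k}\omega_2^{2l}\leq\tau^{k+l}$ for $0\leq k,l\leq2$, then $c_2(\tau)\geq|v|$.
\item If $\sum b_\omega^2\leq1$ and $\Omega\subset[-\sqrt\tau,\sqrt\tau]^2$, then $c_\infty(\tau)\geq|v|$.
\end{enumerate}
\end{lemm}

{\it Proof.} Define a function on $\R^{2n}$, with values in the $N^n\times N^n$ matrices, by
$$
\Phi(X)=\bigotimes_{j\leq n}\Big(\sum_\omega b_\omega e^{i\omega\cdot X_j}\overline{K_\omega}\Big),
$$
the bar denoting the conjugation of the entries. Let $f$ and $g$ be independent and uniformly distributed in $\{\pm1\}^{N^n}$. Put
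$$
F(X)=\sum_{p,q}\Phi_{pq}(X)\,g_pf_q,\qquad f'=V^{\otimes n}f,\qquad g'=V^{\otimes n}g .
$$
Since $\E\,g_pg_{p'}f_qf_{q'}=\delta_{pp'}\delta_{qq'}$, we have
\begin{equation}\label{mean}
\E\langle Op(F)f',g'\rangle=v^n,\qquad\E\,\|f'\|^2\|g'\|^2=1 .
\end{equation}

In the first case, let $M(F)$ be the maximum of $\tau^{-|\alpha|/2}\|\partial^\alpha F\|_\infty$ over $\alpha\in\{0,1,2\}^{2n}$. Fix such an $\alpha$ and put $P=\tau^{-|\alpha|/2}\partial^\alpha F$. By orthonormality, $\tau^{-|\alpha|/2}\partial^\alpha\Phi(X)$ has Hilbert-Schmidt norm at most $1$. Khintchine's inequality in $L^{2n}$ holds with the constant $\sqrt{2n}$. Applying it in $f$, then in $g$ after Minkowski's inequality, we get $\E|P(X)|^{2n}\leq(2n)^{2n}$ for every $X$.

Choose an integer $L$ with $\Omega\subset[-aL,aL]^2$. The trigonometric polynomial $P^n$ has at most $(2nL+1)^{2n}$ frequencies. By the Cauchy-Schwarz inequality, $\|P\|_\infty^{2n}$ is at most $(2nL+1)^{2n}$ times the mean value of $|P|^{2n}$. Summing over the $3^{2n}$ multi-indices, we obtain
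$$
(\E M(F)^2)^{1/2}\leq(\E M(F)^{2n})^{1/(2n)}\leq6n(2nL+1).
$$
Now (\ref{mean}) gives
$$
|v|^n\leq C_2(\tau,\dots,\tau)\,\E\big(M(F)\|f'\|\|g'\|\big)\leq6n(2nL+1)\,C_2(\tau,\dots,\tau),
$$
and we take $n$-th roots. In the second case, Bernstein's inequality shows that $\|\partial^\alpha F\|_\infty\leq\tau^{|\alpha|/2}\|F\|_\infty$ for all $\alpha$. The same proof then applies with $M(F)=\|F\|_\infty$. \hfill$\square$

\bigskip

{\it Proof of the first inequality of Proposition \ref{p32}.} Take $\Omega=\{\pm\sqrt\tau\}^2$, $b_\omega=1/2$ and $N=2$. When $\omega$ runs over $\Omega$, the number $\zeta=(i\omega_1-\omega_2)/\sqrt{2\tau}$ runs over the fourth roots of $-1$. Let $\psi_0,\psi_1$ be the first two Hermite functions. The compression of $U_\omega$ to their span, and our choice of $K_\omega$, are
$$
e^{-\tau/2}\begin{pmatrix}1&-\sqrt\tau\,\bar\zeta\\ \sqrt\tau\,\zeta&1-\tau\end{pmatrix},
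\qquad K_\omega=\frac12\begin{pmatrix}1&-\bar\zeta\\ \zeta&\zeta^2\end{pmatrix}.
$$
The $K_\omega$ are orthonormal, because $1+u+\bar u+u^2=0$ if $u^4=1$ and $u\neq1$. Let $V(z_0,z_1)=z_0\cos\theta\,\psi_0+z_1\sin\theta\,\psi_1$. Since $\sum\zeta^2=0$, we find
$$
v=e^{-\tau/2}\big(\cos^2\theta+2\sqrt\tau\cos\theta\sin\theta\big).
$$
The maximum over $\theta$ is $e^{-\tau/2}(1+\sqrt{1+4\tau})/2$. \hfill$\square$

\bigskip

{\it Proof of the second inequality.} Let $\varphi\geq0$ be continuous and compactly supported on $\R$, with
\begin{equation}\label{mom}
\int u^{2k}\varphi(u)^2du<\tau^k,\qquad k=0,1,2 .
\end{equation}
Put $a=\sqrt{2\pi/N}$ and $b_\omega=a\varphi(\omega_1)\varphi(\omega_2)$ for $\omega=a(k,l)\in a\Z^2$, and let $\Omega$ be the support of $b$. For large $N$, the first hypothesis of Lemma \ref{l51} holds, by convergence of Riemann sums. Moreover $|k|,|l|<N/2$ on $\Omega$.

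Fix such an $N$. For $0\leq j<N$, let $\chi_j$ be the $L^2$ normalized indicator function of
$$
\bigcup_{p=1}^J\big[a(j+pN),\,a(j+pN)+1/J\big].
$$
For large $J$ these functions are orthonormal. As $J\to\infty$, the matrix of the compression of $U_\omega$ to their span tends to the unitary matrix $u_\omega$ given, on the canonical basis $(\delta_j)_{j\in\Z/N\Z}$, by
$$
u_\omega\delta_j=e^{i\pi kl/N}e^{2i\pi k(j-l)/N}\delta_{j-l}.
$$
The matrices $K_\omega=N^{-1/2}u_\omega$ are orthonormal, since the pairs $(k,l)$ are distinct modulo $N$. We apply Lemma \ref{l51} with $V\delta_j=N^{-1/2}\chi_j$ and let $J\to\infty$. This gives $c_2(\tau)\geq N^{-1/2}\sum b_\omega$. Letting $N\to\infty$, we obtain
$$
c_2(\tau)\geq\frac1{\sqrt{2\pi}}\Big(\int\varphi\Big)^2 .
$$

It remains to choose $\varphi$. With $I_0=\pi/\sqrt2$, one has
$$
\int_\R\frac{du}{1+u^4}=I_0,\qquad\int_\R\frac{du}{(1+u^4)^2}=\frac34I_0,\qquad\int_\R\frac{u^4\,du}{(1+u^4)^2}=\frac14I_0 .
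$$
Let $\lambda=(3\tau^2)^{1/4}$ and $\varphi_0(u)=(\frac34\lambda I_0)^{-1/2}(1+(u/\lambda)^4)^{-1}$. Then $\int\varphi_0^2=1$ and $\int u^4\varphi_0^2=\tau^2$, hence $\int u^2\varphi_0^2\leq\tau$. Also $(\int\varphi_0)^2=\frac43\lambda I_0$. The product of $\varphi_0$ with a continuous compactly supported cutoff, valued in $[0,1]$, satisfies (\ref{mom}). When the cutoff increases to $1$, we get $c_2(\tau)\geq\frac43\lambda I_0/\sqrt{2\pi}=2\cdot3^{-3/4}\sqrt{\pi\tau}$. \hfill$\square$

\section{Proof of Proposition \ref{p33}}\label{s6}

Given a function $a:\R\to[-1,1]$, put $p(x,\xi)=a(x)+a(\xi)$ and $q(x,\xi)=a(x)-a(\xi)$. Then
\begin{equation}\label{chsh}
|q|+p^2/2\leq|q|+|p|\leq2 .
\end{equation}
Therefore the symbol
$$
b(x,\xi,y,\eta)=q(x,\xi)\cos4y+p(x,\xi)\,\eta-\eta^2/2
$$
is at most $2$. This is a variant of the Bell inequality of Clauser, Horne, Shimony and Holt \cite{CHSH}. We first show that $Op(b)$ violates it. We shall then mix many copies of $b$ by a rotation, which makes the first derivatives small and preserves the violation. We write $D=-i\partial$.

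\begin{lemm}\label{l61}
There exist a smooth $a:\R\to[-1,1]$, constant outside a compact set, a unit vector $\Psi\in{\cal S}(\R^2)$ and $\sigma>0$ such that $\langle Op(b)\Psi,\Psi\rangle=2+3\sigma$.
\end{lemm}

{\it Proof.} Let $\chi$ be the indicator function of $[-L,L]$, and let $P=\chi(x)$, $P'=\chi(D)$ in $L^2(\R)$. The positive operator $PP'P$ is compact. Let $c^2$ be its largest eigenvalue, with $c>0$, and $\psi$ an eigenvector. We have $c<1$, since a nonzero function and its Fourier transform cannot both have compact support. As $c\to1$ when $L\to\infty$, we can fix $L$ such that $15/17<c<1$.

The operators $S=P+P'-I$ and $T=P-P'$ satisfy $S^2+T^2=I$ and $ST=-TS$. The unit vector $f_+$ proportional to $c\psi+P'\psi$ satisfies $Sf_+=cf_+$. Hence $f_-=(1-c^2)^{-1/2}Tf_+$ is a unit vector and $Sf_-=-cf_-$.

Let $g$ be a unit Schwartz function whose Fourier transform is supported in $[-\delta,\delta]$, with $\delta<1$. Set
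$$
\Psi(x,y)=2^{-1/2}\big(f_+(x)e^{2iy}+f_-(x)e^{-2iy}\big)g(y).
$$
It is a unit vector. For $a=2\chi-1$, one has $Op(b)=2T\otimes\cos4y+2S\otimes D_y-D_y^2/2$, and therefore
$$
\langle Op(b)\Psi,\Psi\rangle=\sqrt{1-c^2}+4c-2+O(\delta).
$$
Since $15/17<c<1$, this exceeds $2$ for small $\delta$. The strict inequality persists if $f_\pm$ are replaced by close unit Schwartz functions. It also persists if $a$ is mollified, because $a(x)$ and $a(D)$ are then approximated in the strong topology. \hfill$\square$

\bigskip

For $d=4^\nu$, let $O$ be the $\nu$-th tensor power of $\frac12J_4-I$, where $J_4$ is the $4\times4$ matrix of ones. This matrix is symmetric and orthogonal, and
\begin{equation}\label{had}
|O_{kj}|=d^{-1/2},\qquad\sum_jO_{kj}=1,\qquad|{\rm Tr}\,O|=\sqrt d .
\end{equation}

{\it End of the proof of Proposition \ref{p33}.} The positions are $(x,y)\in\R^d\times\R^d$ and the momenta are $(\xi,\eta)$. Write $p_j=p(x_j,\xi_j)$, $q_j=q(x_j,\xi_j)$ and $z_k=\sum_jO_{kj}p_j$. Let $R\geq1$, $\rho(u)=R\sin(u/R)$ and $\theta=d^{-1/4}$. Define
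$$
G=\frac1d\sum_{k\leq d}\Big[q_k\cos4(Oy)_k+\rho(\eta_k)\frac{\sin\theta z_k}\theta-\frac{\rho(\eta_k)^2}2\Big],
\qquad F=1+\theta(G-2).
$$
The number $R$ will be fixed independently of $d$.

\smallskip

{\it Step 1. Bounds on the symbol.} In each bracket, the sum of the last two terms is at most $z_k^2/2$. Since $\sum z_k^2=\sum p_k^2\leq4d$, (\ref{chsh}) gives
$$
-2-2R-R^2/2\leq G\leq2 .
$$
Thus $|F|\leq1$ for large $d$.

Consider a derivative of positive order in which each variable occurs at most once. Let $n_1$, $n_2$, $n_3$ be its orders in $(x,\xi)$, in $y$ and in $\eta$, and let $L_0=\|a'\|_\infty$. Write $G=G_1+G_2$, where $G_1$ collects the terms containing $q_k$. The derivative of $\theta G_1$ vanishes unless $n_3=0$ and $n_1\leq1$. In that case it is bounded by
$$
2\theta\,(L_0/d)^{n_1}(4d^{-1/2})^{n_2}.
$$
The derivative of $\theta G_2$ vanishes unless $n_2=0$ and $n_3\leq1$. It is then bounded by
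$$
R\,(L_0\theta d^{-1/2})^{n_1}\quad\text{if }n_3=0,\qquad\quad\frac{1+\theta R}d\,(L_0\theta d^{-1/2})^{n_1}\quad\text{if }n_3=1 .
$$
Consequently, for large $d$, the derivative of $F$ is bounded by
$$
\big((R+1)L_0d^{-3/4}\big)^{n_1}\,(4d^{-1/2})^{n_2}\,(2/d)^{n_3}.
$$
A symplectic dilation in $(y,\eta)$ replaces $4d^{-1/2}$ and $2/d$ by their geometric mean $\sqrt8\,d^{-3/4}$. Hence, with $K=\max(8,(R+1)^2L_0^2)$ and $2d$ entries,
\begin{equation}\label{up}
\|Op(F)\|\leq C_1(Kd^{-3/2},\dots,Kd^{-3/2}).
\end{equation}

{\it Step 2. A test vector.} Let $\Phi(x,y)=\prod_j\Psi(x_j,(Oy)_j)$ and
$$
G_0=\frac1d\sum_jb\big(x_j,\xi_j,(Oy)_j,(O\eta)_j\big)=\frac1d\sum_k\Big[q_k\cos4(Oy)_k+\eta_kz_k-\frac{\eta_k^2}2\Big].
$$
The change of variables $y\mapsto Oy$ shows that $\|\Phi\|=1$ and $\langle Op(G_0)\Phi,\Phi\rangle=2+3\sigma$. We now compare $G$ with $G_0$. The constants $C$ below depend only on $a$ and $\Psi$.

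Let $S_j=Op(p_j)$ and $Z_k=Op(z_k)=\sum_jO_{kj}S_j$. In the variables $(x_j,(Oy)_j)$, the vector $\Phi$ is a tensor power. For the joint spectral measure of $\Phi$, the commuting operators $S_j$ are therefore independent and identically distributed. The same holds for the operators $(OD_y)_j$, and both laws have finite fourth moments. If $Y_j$ are such random variables, (\ref{had}) gives
$$
\sum_jO_{kj}Y_j=\E Y_1+\sum_jO_{kj}(Y_j-\E Y_j),
$$
which is bounded in $L^4$ uniformly in $d$ and $k$. Hence
$$
\|Z_k\Phi\|+\|Z_k^2\Phi\|+\|D_{y_k}^2\Phi\|\leq C .
$$

For $0<|t|\leq1$, the symbol $t^{-2}(e^{itp}-1-itp)$ and each of its derivatives are bounded uniformly in $t$. By Proposition \ref{p31}, $\|Op(e^{itp_j})-e^{itS_j}\|\leq Ct^2$. Taking the tensor product over $j$, with $t=\pm\theta O_{kj}$, we get
$$
\|Op(e^{\pm i\theta z_k})-e^{\pm i\theta Z_k}\|\leq(1+C\theta^2/d)^d-1\leq C\theta^2 .
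$$
Since $|\sin u-u|\leq u^2$, the operator $Z_k'=Op(\theta^{-1}\sin\theta z_k)$ and the operator $\rho(D_{y_k})$ satisfy
$$
\|(Z_k'-Z_k)\Phi\|\leq C\theta,\qquad\|(\rho(D_{y_k})-D_{y_k})\Phi\|\leq C/R .
$$
It follows that
$$
|\langle Z_k'\Phi,\rho(D_{y_k})\Phi\rangle-\langle Z_k\Phi,D_{y_k}\Phi\rangle|\leq CR\theta+C/R .
$$
Moreover $\rho(D_{y_k})^2\leq D_{y_k}^2$. Therefore
$$
\langle Op(G)\Phi,\Phi\rangle\geq2+3\sigma-C/R-CR\theta .
$$
Fix $R$ with $C/R\leq\sigma$. For large $d$ the right side is at least $2+\sigma$, so that $\|Op(F)\|\geq1+\sigma\theta$. With (\ref{up}), this proves the proposition. \hfill$\square$

\section{Example of a symbol without stochastic extension}\label{s7}

\begin{prop}\label{p7}
For every $h>0$, there exist a square summable family $\varepsilon$ and $F\in S_2(1,\varepsilon)$ having no stochastic extension for $\mu_{B^2,h}$.
\end{prop}

The symbol will be an infinite product, built from the functions given by the next lemma. We keep the matrix $O$ of (\ref{had}), and denote by $\Pi$ the orthogonal projection $(I+O)/2$.

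\begin{lemm}\label{l72}
Let $0<\delta\leq1$. If $d$ is a large enough power of $4$, there is a smooth real function $G$ on $\R^d$ such that $G(0)=0$, $|\partial^\alpha G|\leq5^{|\alpha|}$ for all $\alpha\in\{0,1,2\}^d$, and
$$
\E\,G\big(\sqrt{\delta/d}\ \Pi Y\big)^2\geq1/36,
$$
where $Y$ is a standard Gaussian vector in $\R^d$.
\end{lemm}

{\it Proof.} Put $q(t)=t\cdot Ot$ and $r(t)=\sum_j(Ot)_j^4$, so that $|q|\leq|t|^2$ and $r^{1/2}\leq|t|^2$. By (\ref{had}), for $\beta\neq0$,
\begin{equation}\label{qr}
|\partial^\beta q|\leq2(r^{1/4}+d^{-1/2}),\qquad|\partial^\beta r|\leq24\,d^{-1/2}(1+|t|)^3 .
\end{equation}
We use the classical fact that the products of polynomials with $e^{-|s|/8}$ are dense in $C_0(\R)$. (If a finite measure $\nu$ annihilates them, the Fourier transform of $e^{-|s|/8}\nu$ is holomorphic in a strip and flat at $0$.) By symmetrization, even or odd functions can be approximated with polynomials of the same parity.

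Approximate, with this weight, an odd compactly supported function bounded by $3/4$ and equal to $3/4$ at $\delta/2$. We find an odd real polynomial $p_0$ with
$$
|p_0(s)|\leq e^{|s|/4},\qquad p_0(\delta/2)\geq1/2 .
$$
Given $\eta>0$, approximate an even function supported in $[-\eta^2,\eta^2]$, bounded by $3/4$ and equal to $3/4$ at $0$. We find a real polynomial $p_1$ with
$$
|p_1(s^2)|\leq e^{|s|/4},\qquad|s|^{1/2}|p_1(s^2)|\leq\eta e^{|s|/4},\qquad p_1(0)\geq1/2 .
$$
Set $P_0=p_0(q)$, $P_1=p_1(r)$ and $P=P_0P_1$. Their degrees do not depend on $d$, and $|P|\leq e^{|t|^2/2}$. For $\beta\neq0$, the chain rule and (\ref{qr}) give
$$
|\partial^\beta P_0|\leq C\min(1,r^{1/4}+d^{-1/2})\,e^{|t|^2/4},\qquad|\partial^\beta P_1|\leq C'd^{-1/2}e^{|t|^2/4},
$$
where $C$ depends only on $p_0$, and $C'$ only on $p_1$. Since $r^{1/4}|P_1|\leq\eta e^{|t|^2/4}$, the Leibniz formula yields
$$
|\partial^\beta P|\leq(C\eta+C''d^{-1/2})\,e^{|t|^2/2},\qquad\beta\neq0,
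$$
with $C''$ independent of $d$. We take $\eta=1/(2C)$ and then $d$ large. Thus $|\partial^\beta P(t)|\leq e^{|t|^2/2}$ for all $\beta$.

Define
$$
G(y)=P(t)\prod_j\cos y_j,\qquad t=(\sin y_1,\dots,\sin y_d).
$$
One or two differentiations of a function $\varphi(\sin y)\cos y$ give a combination of $\varphi$, $\varphi'$, $\varphi''$ whose coefficients have total modulus at most $2$ or $5$, respectively. As $|\cos y_j|\leq e^{-t_j^2/2}$, we get, for $\alpha\in\{0,1,2\}^d$,
$$
|\partial^\alpha G|\leq3^{|\alpha|}e^{|t|^2/2}\prod_{\alpha_j=0}|\cos y_j|\leq(3\sqrt e)^{|\alpha|}\leq5^{|\alpha|}.
$$

Finally let $y=\sqrt{\delta/d}\ \Pi Y$, so that $Oy=y$. The rank of $\Pi$ is $(d\pm\sqrt d)/2$. As $d\to\infty$, we have $|y|^2\to\delta/2$ and $\max|y_j|\to0$ in probability. Hence $|t-y|\to0$, $q(t)\to\delta/2$, $r(t)\to0$ and $\prod\cos y_j\to e^{-\delta/4}$. The bounded variable $G(y)$ therefore tends in probability to $p_0(\delta/2)p_1(0)e^{-\delta/4}$, which is larger than $1/6$. \hfill$\square$

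\bigskip

{\it Proof of Proposition \ref{p7}.} For $k\geq1$, let $d_k$, $G_k$, $\Pi_k$ be given by Lemma \ref{l72} with $\delta_k=2^{-k}$. Split $\Gamma$ into sets $\Gamma_k$ with $d_k$ elements. Put $\lambda_k=(\delta_k/(hd_k))^{1/2}$ and
$$
g_k(x)=G_k\big(\lambda_k(x_j)_{j\in\Gamma_k}\big),\qquad F(x,\xi)=\prod_{k\geq1}\big(1-g_k(x)^2\big).
$$
Let $\varepsilon_j=10\lambda_k$ for $j\in\Gamma_k$. Then $\sum\varepsilon_j^2=100/h$. Since $|g_k(x)|\leq5(\delta_k/h)^{1/2}|x|$, the product converges uniformly on bounded sets. Its factors are in $S_2(1,\varepsilon)$ and depend on disjoint sets of variables, so $F\in S_2(1,\varepsilon)$.

Let $E_k=E(\Gamma_1\cup\dots\cup\Gamma_{k-1})$, and let $E_k'$ be the sum of $E_k$ and of the range of $\Pi_k$ in $E(\Gamma_k)$. The sequence $E_1\subset E_1'\subset E_2\subset\cdots$ has a dense union. All expectations being taken for the variance $h$, let $m_k$ be that of $g_k^2\circ P_{E(\Gamma_k)}$. We have $m_k<1$, and $m_k=O(\delta_k)$ by Lemma \ref{l34}, applied to $g_k$ with $\Lambda=\emptyset$ and $\Lambda'=\Gamma_k$. Hence
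$$
\E(F\circ\widetilde\pi_{E_k})=\prod_{l<k}(1-m_l)
$$
has a positive limit. On the other hand, by independence and Lemma \ref{l72},
$$
\E(F\circ\widetilde\pi_{E_k'})\leq\frac{35}{36}\,\E(F\circ\widetilde\pi_{E_k}).
$$
The expectations do not converge along this sequence of subspaces. Since $F$ is bounded, there is no convergence in probability. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AJN1} L. Amour, L. Jager, J. Nourrigat, {\it On bounded pseudodifferential operators in a high-dimensional setting}, Proc. Amer. Math. Soc. {\bf 143} (2015), 2057--2068.

\bibitem{AJN2} L. Amour, L. Jager, J. Nourrigat, {\it On bounded pseudodifferential operators in Wiener spaces}, J. Funct. Anal. {\bf 269} (2015). Statements are numbered as in arXiv:1412.1577.

\bibitem{ALN} L. Amour, R. Lascar, J. Nourrigat, {\it Weyl calculus in Wiener spaces and in QED}, arXiv:1610.06379.

\bibitem{BC} C. A. Berger, L. A. Coburn, {\it Heat flow and Berezin-Toeplitz estimates}, Amer. J. Math. {\bf 116} (1994), 563--590.

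\bibitem{BO} A. Boulkhemair, {\it $L^2$ estimates for Weyl quantization}, J. Funct. Anal. {\bf 165} (1999), 173--204.

\bibitem{BV} J. Bri\"et, T. Vidick, {\it Explicit lower and upper bounds on the entangled value of multiplayer XOR games}, Comm. Math. Phys. {\bf 321} (2013), 181--207.

\bibitem{CV} A. P. Calder\'on, R. Vaillancourt, {\it A class of bounded pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. {\bf 69} (1972), 1185--1187.

\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, R. A. Holt, {\it Proposed experiment to test local hidden-variable theories}, Phys. Rev. Lett. {\bf 23} (1969), 880--884.

\bibitem{CM} R. Coifman, Y. Meyer, {\it Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque {\bf 57} (1978).

\bibitem{C} H. O. Cordes, {\it On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators}, J. Funct. Anal. {\bf 18} (1975), 115--131.

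\bibitem{F} G. B. Folland, {\it Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{HW} I. L. Hwang, {\it The $L^2$ boundedness of pseudodifferential operators}, Trans. Amer. Math. Soc. {\bf 302} (1987), 55--76.

\bibitem{JA} L. Jager, {\it Stochastic extensions of symbols in Wiener spaces and heat operator}, arXiv:1607.02253.

\bibitem{KA} J.-P. Kahane, {\it Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{LI} J. Liu, {\it Quantitative Fourier restriction estimates for Weyl operators: Fourier-support dependence and lower bounds}, arXiv:2607.13697.

\bibitem{VC} Z. Van Herstraeten, N. J. Cerf, {\it Wigner entropy conjecture and the interference formula in quantum phase space}, arXiv:2411.05562.

\end{thebibliography}

\end{document}
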